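\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A short proof of the abundance theorem]
{A short proof of the abundance theorem for surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's abundance theorem for log canonical
surfaces over a field of positive characteristic, in the relative setting
and with real coefficients. The proof uses neither log abundance over
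algebraically closed fields nor the log minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The abundance theorem for surfaces has its origin in the Enriques
classification, which Mumford and Bombieri carried over to positive
characteristic. Fujita proved the logarithmic version \cite{Fujita}, and
Fujino and Tanaka treated $\Q$-factorial surfaces (\cite{Fujino},
\cite{Tan14}). All these results assume that the base field is algebraically
closed. In positive characteristic, however, generic fibres of fibrations are
defined over imperfect fields. The theorem that covers them is due to Tanaka,
and our aim is to give a simpler proof of it.

\begin{thm}[Theorem~1.1 of \cite{Tan20}]\label{main}
Let $(X,\Delta)$ be a log canonical surface over a field $k$ of characteristic
$p>0$, with $\Delta$ an effective $\R$-divisor. Let $S$ be a separated
$k$-scheme of finite type and let $f:X\to S$ be a proper $k$-morphism such that
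$K_X+\Delta$ is $f$-nef. Then $K_X+\Delta$ is $f$-semi-ample.
\end{thm}

The only earlier proof known to us is the one in \cite{Tan20}. It first deduces
the klt case from abundance for $\Q$-factorial log surfaces over
$\overline k$ \cite{Tan14}. The log canonical case then requires the minimal
model program for excellent surfaces \cite{Tan18b} and Fujita's non-vanishing
theorem for ruled surfaces \cite[Theorem~2.2]{Fujita}, and the relative case
requires the Bertini-type theorem of \cite{Tan17}.

We use none of these results, and we do not need a separate klt case. Besides
the basic theory of surfaces (including resolution and Castelnuovo's
criterion), we quote three theorems: Enriques' ruledness criterion and Mori's
cone theorem, both for smooth surfaces without boundary over $\overline k$,
and Keel's theorem. All three already underlie the earlier proof. They are
stated in Subsection~\ref{ss-classical}, and everything else is proved here.
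In particular, the log canonical case over algebraically closed fields of
characteristic $p$ is reproved along the way.

\subsection{Sketch of the proof}

The main case is that of a regular projective surface $X$ over a separably
closed field, with a $\Q$-divisor $0\le\Delta\le 1$ such that $L:=K_X+\Delta$
is nef. Our principal tool is the following form of adjunction
(Lemma~\ref{adjunction}).
\begin{enumerate}
\item[$(*)$] Let $Z$ be a negative semi-definite configuration of $L$-trivial
curves. Then there is an effective nef $\Q$-divisor $A$ supported on $Z$ such
that $\Delta+A\le 1$ and $(L+A)|_Z$ is torsion.
\end{enumerate}
Since $Z$ may be reducible, no curve has to be contracted beforehand. We apply
$(*)$ three times.

\subsubsection{Effective case}
If $L$ is big, let $Z$ be the union of the $L$-trivial curves. Then $A=0$ and
Keel's theorem applies. If $L^2=0$ and $L\sim_\Q D>0$, let $Z=\Supp D$. Then
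$D+A$ is torsion on its own support, and a count of sections shows that it
moves (Lemma~\ref{moving}).

\subsubsection{Non-vanishing}
Let $Y$ be the minimal resolution of the normalisation of
$(X\times_k\overline k)_{\red}$. The pull-back of $L$ to $Y$ has the form
$M\sim_\Q K_Y+D$ with $D\ge 0$. One easily reduces to the case where $Y$ is
ruled over a curve of genus $q\ge1$. The difficulty is that $D$ may have
coefficients larger than one, and non-vanishing can fail for such divisors.

The key observation is that it suffices for $M$ to be torsion on a single
horizontal curve $T$. This is clear if $M\equiv0$. Otherwise the genus of $T$
makes up for the deficit in the Riemann--Roch formula:
\[
h^0(Y,mM)\ge\chi(\MO_Y)+h^1(\MO_T)\ge(1-q)+q=1 .
\]
If some horizontal curve maps to a point of $X$, we are done. If not, the
formula $K^2=8(1-q)\le0$ for a $\mathbb P^1$-bundle yields a horizontal curve
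whose image $C\subset X$ satisfies $L\cdot C=0$ and $C^2\le0$. Now $(*)$ for
$Z=C$ gives non-vanishing for $L+aC$, where $a\ge 0$. If $a>0$, then by the
effective case $L+aC$ defines a fibration with a fibre supported on $C$. Hence
$L$ itself is torsion on $C$, and the observation applies to $L$.

\begin{rem}
Several ingredients are borrowed. The passage to $Y$, the Riemann--Roch
argument for rational $Y$, and the plan of combining adjunction with Keel's
theorem or with a torsion normal bundle all appear in \cite{Tan20}.
Lemma~\ref{base-change} is a version of the base change formula of
\cite{Tan18a}. Lemma~\ref{moving} goes back to Mumford \cite{Mumford}, Sakai
\cite{Sakai} and Ma\c{s}ek \cite{Masek}; see also \cite[Section~2]{Totaro} and
\cite[Proposition~3.1]{Tan20}. We include direct proofs of both lemmas. The
subcurve used to prove $(*)$ is a reduced analogue of Reid's cohomological
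cycle \cite[Chapter~4]{Reid}. The case $M\equiv0$ of the observation above is
classical (cf.\ \cite[Lemma~2.3]{Fujita}). Lemma~\ref{perturb} is a simple
instance of Shokurov's polytope argument (cf.\ \cite[Section~3]{Birkar}). The
saving comes from $(*)$ and from the proof of non-vanishing.
\end{rem}

\begin{rem}
Birkar--Chen--Zhang \cite{BCZ} proved Theorem~\ref{main} for projective klt
$\Q$-pairs of non-negative Kodaira dimension. For regular $X$ with
$K_X\equiv0$, Chen--Wang--Zhang \cite{CWZ} bound the order of $K_X$. They too
use a horizontal curve of self-intersection zero.

Over algebraically closed fields, Enokizono--Moriyama \cite{EM} prove abundance
for log surfaces that need not be $\Q$-factorial or log canonical. Their proof
of non-vanishing also reduces to an irrational ruled surface and exploits
contracted horizontal curves. It then relies on \cite[Theorem~2.2]{Fujita} and
on the classification of rank two bundles on elliptic curves. Their theorem
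requires coefficients at most one, a condition which an inseparable base change
need not preserve.
\end{rem}

\section{Preliminaries}

\subsection{Notation}

A \emph{curve} (resp.\ \emph{surface}) over a field $k$ is an integral
separated $k$-scheme of finite type and of dimension one (resp.\ two).
Intersection numbers, $h^i$ and $\chi$ are computed over the base field. For
canonical divisors and singularities of pairs we follow \cite{Kollar}.

A \emph{boundary} is an $\R$-divisor with coefficients in $[0,1]$, and a
\emph{$\Q$-boundary} is one with rational coefficients. An $\R$-divisor is
\emph{$f$-semi-ample} if it is $\R$-linearly equivalent to a non-negative
combination of $f$-semi-ample Cartier divisors. For a $\Q$-divisor $L$ on a
regular surface $X$ and a closed subscheme $Z$, we say that $L|_Z$ is
\emph{torsion} if $\MO_X(mL)|_Z\simeq\MO_Z$ for some $m>0$ with $mL$ integral.

A \emph{fibration} of a regular projective surface $X$ is a morphism
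$\varphi:X\to\Gamma$ onto a regular projective curve with
$\varphi_*\MO_X=\MO_\Gamma$. A curve on $X$ is \emph{vertical} if it maps to a
point, and \emph{horizontal} otherwise. A semi-ample $\Q$-divisor $L$ with
$L\not\equiv0$ and $L^2=0$ defines a fibration, whose vertical curves are the
curves $C$ with $L\cdot C=0$.

\subsection{Classical results}\label{ss-classical}

On a regular projective surface $X$ over any field, we freely use Serre
duality, the Riemann--Roch formula, and the formula
$\omega_E\simeq\MO_X(K_X+E)|_E$ for an effective divisor $E$. We also use the
following two facts.
\begin{itemize}
\item \emph{Hodge index theorem.} If $L$ is nef and $L\not\equiv0$, then the
intersection form on $L^\perp\subset N^1(X)_\R$ is negative semi-definite. It
is negative definite if $L^2>0$.
\item \emph{Zariski's lemma.} If $\varphi:X\to\Gamma$ is a fibration, then an
effective vertical $\Q$-divisor $G$ with $G^2\ge0$ is the pull-back of an
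effective $\Q$-divisor on $\Gamma$.
\end{itemize}

\begin{thm}[{\cite{Lip78}, \cite[Section~27]{Lip69}, \cite{Kollar}}]
\label{birational}
The following hold over any field.
\begin{enumerate}
\item A normal surface $W$ has a minimal resolution $\mu:W'\to W$, which is an
isomorphism over the regular locus. If $\Delta\ge0$ and $K_W+\Delta$ is
$\R$-Cartier, then $\mu^*(K_W+\Delta)=K_{W'}+\Delta'$ with $\Delta'\ge0$ and
$\mu_*\Delta'=\Delta$.
\item A regular proper surface is projective.
\item A curve $C$ on a regular projective surface $X$ with $K_X\cdot C<0$ and
$C^2<0$ is the exceptional locus of a birational morphism onto a regular
projective surface.
\end{enumerate}
\end{thm}

\begin{thm}\label{smooth}
Let $Y$ be a smooth projective surface over an algebraically closed field.
\begin{enumerate}
\item \textup{(Enriques' criterion; \cite{Mumford},
\cite[Chapter~13]{Badescu})} If $\kappa(Y,K_Y)=-\infty$, then $Y$ is birational
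to $\mathbb P^1\times\Gamma$ for a smooth projective curve $\Gamma$.
\item \textup{(Cone theorem; \cite{Mori})} Every $K_Y$-negative extremal ray of
$\overline{NE}(Y)$ is spanned by a curve $T$ with $K_Y\cdot T\ge-3$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~0.2]{Keel}}]\label{keel}
Let $L$ be a nef and big $\Q$-divisor on a regular projective surface over a
field of positive characteristic. Let $Z$ be the reduced union of the finitely
many curves $C$ with $L\cdot C=0$. If $L|_Z$ is torsion, then $L$ is
semi-ample.
\end{thm}

\subsection{Purely inseparable base changes}

\begin{nota}\label{standing}
From here to the end of Subsection~\ref{ss-perturb}, $k$ is a separably closed
field of characteristic $p>0$, and $X$ is a regular projective surface over
$k$. Note that $k$ is infinite.
\end{nota}

\begin{lem}\label{base-change}
Let $Y$ be the minimal resolution of the normalisation of
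$(X\times_k\overline k)_{\red}$, and let $g:Y\to X$ be the natural morphism.
\begin{enumerate}
\item There are effective $\Q$-divisors $\Theta$ on $X$ and $N$ on $Y$ such
that $g$ maps each component of $N$ to a point and
\[
g^*K_X\sim_\Q K_Y+g^*\Theta+N .
\]
\item If $L$ is a $\Q$-divisor on $X$ with $\kappa(Y,g^*L)\ge0$, then
$\kappa(X,L)\ge0$.
\item Let $L$ be an $\R$-divisor on $X$. If a curve $T\subset Y$ maps onto a
curve $C\subset X$, then $g^*L\cdot T$ is a positive multiple of $L\cdot C$. In
particular, $L$ is nef if and only if $g^*L$ is nef.
\end{enumerate}
\end{lem}

\begin{proof}
For a field $k\subset l\subset\overline k$, let $W_l$ be the normalisation of
$(X\times_kl)_{\red}$. This is the normalisation of $X$ in the purely
inseparable extension $K(X)l$ of $K(X)$, so $\nu_l:W_l\to X$ is a
homeomorphism. Put $W:=W_{\overline k}$ and $\nu:=\nu_{\overline k}$.

(1) We show by induction that, for $l$ finite over $k$, the divisor
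$\nu_l^*K_X-K_{W_l}$ is linearly equivalent to an effective one. It is enough
to pass from $l$ to an extension $l'=l(\alpha)$ of degree $p$. If
$\alpha\in K(W_l)$, then $W_{l'}=W_l$, and its dualising sheaves over $l$ and
$l'$ agree because $\operatorname{Hom}_l(l',l)\simeq l'$. Otherwise
$W_l\times_ll'$ is integral, with normalisation $W_{l'}$. Its dualising sheaf
is the pull-back of $\omega_{W_l}$, which is invertible outside finitely many
points. By duality for the normalisation, the pull-back of $K_{W_l}$ is
linearly equivalent to $K_{W_{l'}}$ plus the conductor divisor. This completes
the induction.

The subscheme $(X\times_k\overline k)_{\red}$ and its normalisation descend to
a finite extension $l$ of $k$, and then $W=W_l\times_l\overline k$. Hence
$\nu^*K_X\sim K_W+R$ with $R\ge0$. As $\nu$ is a homeomorphism, every prime
divisor on $W$ is a positive rational multiple of the pull-back of its image.
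Thus $R=\nu^*\Theta$ for an effective $\Q$-divisor $\Theta$. In particular
$K_W$ is $\Q$-Cartier, and its pull-back to $Y$ is $K_Y+N$ with $N$ effective
and exceptional (Theorem~\ref{birational}(1)).

(2) Suppose that $\operatorname{div}(\phi)+mg^*L\ge0$, where $m>0$ and
$\phi\in K(Y)^\times$. We have $\phi^{p^e}\in K(X)$ for some $e$. The divisor
$\operatorname{div}(\phi^{p^e})+p^emL$ on $X$ is effective, since its pull-back
is.

(3) The base change $C\times_k\overline k$ is irreducible and $T$ maps onto it,
so this follows from the projection formula.
\end{proof}

\subsection{A criterion for the existence of a fibration}

\begin{lem}\label{moving}
Let $G\neq0$ be an effective $\Q$-divisor on $X$ with reduced support $Z$. If
$G|_Z$ is torsion and $K_X\cdot G\le0$, then $G$ is vertical for some fibration
of $X$.
\end{lem}

\begin{proof}
We may assume that $G$ has integer coefficients. It has degree zero on each of
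its components, so $G$ is nef and $G^2=0$.

Fix $n>0$. Some iterate of the absolute Frobenius of the scheme $nG$ factors
through $Z$, so $G|_{nG}$ is torsion. For large and divisible $m$ we therefore
have exact sequences
\begin{gather*}
0\to\MO_{nG}\to\MO_{(m+n)G}\to\MO_{mG}\to0,\\
0\to\MO_X((m-n)G)\to\MO_X(mG)\to\MO_{nG}\to0 .
\end{gather*}
In the first one, the section $1$ has nonzero image in $\MO_{mG}$. Hence
$h^0(\MO_{(m+n)G})>h^0(\MO_{nG})$, and so the numbers $h^0(\MO_{nG})$ are
unbounded as $n$ varies. By Serre duality, $H^2(X,(m-n)G)=0$ for $m\gg n$. Thus
the second sequence gives
\[
h^0(X,mG)\ge\chi(X,(m-n)G)+h^0(\MO_{nG})\ge\chi(\MO_X)+h^0(\MO_{nG}),
\]
where the last inequality uses $G^2=0$ and $K_X\cdot G\le0$.

It follows that the moving part $P$ of $|mG|$ is nonzero for some $m$. As $P$
and $G$ are nef, we have $0\le P^2\le mP\cdot G\le m^2G^2=0$. Two members of
$|P|$ without a common component are therefore disjoint, and $|P|$ is base
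point free. It defines a fibration, for which $G$ is vertical because
$P\cdot G=0$.
\end{proof}

\subsection{Adjunction}

The next lemma is the only place in the proof of Theorem~\ref{regular} where
the bound $\Delta\le1$ is used.

\begin{lem}\label{adjunction}
Let $\Delta$ be a $\Q$-boundary on $X$ and set $L:=K_X+\Delta$. Let $Z$ be a
reduced divisor with negative semi-definite intersection matrix, such that
$L\cdot C=0$ for every component $C$ of $Z$. Then there is an effective nef
$\Q$-divisor $A$, with $\Supp A\subset Z$, such that $\Delta+A$ is a boundary
and $(L+A)|_Z$ is torsion.
\end{lem}

\begin{proof}
The connected components of $Z$ can be treated separately, so we assume that
$Z$ is connected. We shall use the following remark twice. On a connected
reduced divisor, an invertible sheaf of degree zero on every component is
trivial as soon as it has a nonzero section. Indeed, on each component the
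section vanishes either everywhere or nowhere.

Choose a minimal divisor $0\le E\le Z$ with $h^1(\MO_E)=h^1(\MO_Z)$, where
$E=0$ is allowed. Let $C$ be a component of $E$. By minimality
$h^1(\MO_{E-C})<h^1(\MO_E)$, that is, $h^0(\omega_{E-C})<h^0(\omega_E)$. The
exact sequence
\[
0\to\omega_{E-C}\to\omega_E\to\omega_E|_C\to0
\]
shows that some section of $\omega_E$ does not vanish identically on $C$. In
particular $(K_X+E)\cdot C\ge0$.

Let $A\ge0$ be the $\Q$-divisor supported on $E$ which raises the coefficients
of $\Delta$ along $E$ to one. Then $\Delta+A=E+\Delta'$ is a boundary, and
$\Delta'\ge0$ has no component in $E$. For every component $C$ of $E$ we have
\begin{equation}\label{e-adj}
A\cdot C=(L+A)\cdot C=(K_X+E)\cdot C+\Delta'\cdot C,
\end{equation}
and both terms on the right are non-negative. Hence $A$ is nef and $A^2\ge0$.
By semi-definiteness, $A\cdot C=0$ for every component $C$ of $Z$. So both
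terms on the right of \eqref{e-adj} vanish. This means that $\Delta'$ is
disjoint from $E$ and that $\omega_E$ has degree zero on every component. The
remark, applied to each connected component of $E$, gives
$\omega_E\simeq\MO_E$.

Take $m>0$ with $m\Delta$ integral and set $\mathcal L:=\MO_X(m(L+A))|_Z$. This
sheaf has degree zero on every component of $Z$, and
$\mathcal L|_E\simeq\omega_E^{\otimes m}\simeq\MO_E$. Since
$H^1(Z,\mathcal L)\to H^1(E,\mathcal L|_E)$ is surjective, we get
\[
h^0(Z,\mathcal L)=\chi(\MO_Z)+h^1(Z,\mathcal L)
\ge\chi(\MO_Z)+h^1(\MO_E)=h^0(\MO_Z)>0 .
\]
By the remark, $\mathcal L$ is trivial.
\end{proof}

\section{Abundance theorem for regular surfaces}

We keep Notation~\ref{standing}. This section proves abundance for
$\Q$-boundaries on $X$ (Theorem~\ref{regular}). The effective case comes first,
because it is used in the proof of non-vanishing.

\subsection{Effective case}

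\begin{prop}\label{effective}
Let $\Delta$ be a $\Q$-boundary on $X$ such that $L:=K_X+\Delta$ is nef and
$\kappa(X,L)\ge0$. Then $L$ is semi-ample.
\end{prop}

\begin{proof}
Suppose that $L^2>0$. The union $Z$ of the curves $C$ with $L\cdot C=0$ is
negative definite by the Hodge index theorem. The nef divisor $A$ given by
Lemma~\ref{adjunction} is therefore zero. Thus $L|_Z$ is torsion, and
Theorem~\ref{keel} applies.

Suppose that $L^2=0$, and write $L\sim_\Q D\ge0$. We may assume that $D\ne0$.
Since $L$ is nef and $L\cdot D=0$, we have $L\cdot C=0$ for each component $C$
of $Z:=\Supp D$. By the Hodge index theorem, $Z$ is negative semi-definite.
Take $A$ as in Lemma~\ref{adjunction} and set $G:=D+A$. Then $G$ is nef, its
support is $Z$, and $G|_Z$ is torsion. Moreover
\[
K_X\cdot G=L\cdot G-\Delta\cdot G=-\Delta\cdot G\le0 .
\]
By Lemma~\ref{moving}, $Z$ is vertical for some fibration. As $D^2=0$,
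Zariski's lemma shows that $D$ is the pull-back of an effective $\Q$-divisor on
a curve. Hence $D$ is semi-ample.
\end{proof}

\subsection{Non-vanishing theorem}

Let $Y$ be a smooth projective surface over $\overline k$ which is birational
to $\mathbb P^1\times\Gamma$, where $\Gamma$ is a smooth projective curve of
genus $q$. Recall that $\chi(\MO_Y)=1-q$ and that $K_Y$ is not
pseudo-effective. If $q\ge1$, then there is a fibration
\[
\pi:Y\xrightarrow{\ \sigma\ }Y_0\longrightarrow\Gamma ,
\]
where $\sigma$ is birational and $Y_0$ is a $\mathbb P^1$-bundle over $\Gamma$.
We have $K_{Y_0}^2=8(1-q)$, and every numerically trivial invertible sheaf on
$Y$ is a pull-back from $\Gamma$ (see \cite[Chapters~11 and~12]{Badescu}). On
$Y$, the words horizontal and vertical refer to $\pi$.

\begin{lem}\label{ruled}
Let $Y$ be as above, and let $M$ be a nef $\Q$-divisor such that
$M\sim_\Q K_Y+D$ for an effective $\Q$-divisor $D$. Then $\kappa(Y,M)\ge0$ in
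each of the following cases.
\begin{enumerate}
\item $q=0$ or $M\cdot D>0$.
\item $q\ge1$, and $M|_T$ is torsion for some horizontal curve $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $m$ be large and divisible. By the Riemann--Roch formula,
\begin{equation}\label{e-RR}
\chi(Y,mM)=1-q+\frac{m(m-1)}2M^2+\frac m2M\cdot D\ge1-q .
\end{equation}

(1) Here $\chi(Y,mM)>0$ by \eqref{e-RR}. Also
$h^2(Y,mM)=h^0(Y,K_Y-mM)=0$, because $K_Y$ is not pseudo-effective. Thus
$h^0(Y,mM)>0$.

(2) If $M\equiv0$, then $mM\sim\pi^*M_\Gamma$ for a divisor $M_\Gamma$ on
$\Gamma$ whose pull-back to $T$ is trivial. Taking the norm along the finite
flat morphism $T\to\Gamma$, we see that $M_\Gamma$ is torsion. Hence
$M\sim_\Q0$.

If $M\not\equiv0$, then $M$ has positive intersection with an ample divisor, so
$h^2(Y,mM-T)=h^0(Y,K_Y+T-mM)=0$. Therefore $H^1(Y,mM)$ surjects onto
$H^1(T,mM|_T)\simeq H^1(T,\MO_T)$. As $T$ dominates $\Gamma$, we have
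$h^1(\MO_T)\ge q$. Since also $h^2(Y,mM)=0$, we conclude from \eqref{e-RR} that
\[
h^0(Y,mM)=\chi(Y,mM)+h^1(Y,mM)\ge(1-q)+q=1 .\qedhere
\]
\end{proof}

\begin{thm}\label{non-vanishing}
Let $\Delta$ be a $\Q$-boundary on $X$ such that $L:=K_X+\Delta$ is nef. Then
$\kappa(X,L)\ge0$.
\end{thm}

\begin{proof}
Suppose that $\kappa(X,L)=-\infty$. In the notation of Lemma~\ref{base-change},
set
\[
M:=g^*L,\qquad D:=g^*(\Theta+\Delta)+N .
\]
Then $M$ is nef, $M\sim_\Q K_Y+D$ and $\kappa(Y,M)=-\infty$. As $D\ge0$, we get
$\kappa(Y,K_Y)=-\infty$. So Lemma~\ref{ruled} is available, by
Theorem~\ref{smooth}(1). It shows that
\begin{enumerate}
\item[(a)] $q\ge1$ and $M\cdot D=0$, and
\item[(b)] there is no horizontal curve $T$ such that $M|_T$ is torsion.
\end{enumerate}
By (b), $g$ maps every horizontal curve onto a curve.

\setcounter{step}{0}
\begin{step}\label{s-curve}
There is a horizontal curve $T$ whose image $C:=g(T)$ satisfies $L\cdot C=0$
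and $C^2\le0$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-curve}]
Let $H$ be the part of $\Theta+\Delta$ formed by those components which are
images of horizontal curves. Then $D-g^*H$ is effective and vertical. For a
fibre $F$ of $\pi$ we have $D\cdot F=M\cdot F+2>0$, so $H\ne0$. By (a) and
Lemma~\ref{base-change}(3), every component $C$ of $H$ satisfies $L\cdot C=0$.
It remains to find a component with $C^2\le0$.

Suppose that there is none. Then $H$ has positive degree on each of its
components. Hence $H$ and $g^*H$ are nef, with $H^2>0$ and $(g^*H)^2>0$. Since
$L\cdot H=0$, the Hodge index theorem forces $L\equiv0$, so that
$-K_Y\equiv D$. Pushing forward by $\sigma$, we obtain
\[
-K_{Y_0}\equiv\sigma_*g^*H+bF_0,
\]
where $F_0$ is a fibre of $Y_0\to\Gamma$ and $b\ge0$. This is impossible, as it
gives
\[
0\ge8(1-q)=K_{Y_0}^2\ge(\sigma_*g^*H)^2\ge(g^*H)^2>0 .\qedhere
\]
\end{proof}

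\begin{step}\label{s-torsion}
For $T$ and $C$ as in Step~\ref{s-curve}, $L|_C$ is torsion.
\end{step}

\begin{proof}[Proof of Step~\ref{s-torsion}]
Lemma~\ref{adjunction} for $Z=C$ gives $a\in\Q_{\ge0}$ such that $aC$ is nef,
$\Delta+aC$ is a boundary and $(L+aC)|_C$ is torsion. We may assume that $a>0$.
Then $C$ is nef, so $C^2=0$.

The divisor $g^*(L+aC)\sim_\Q K_Y+D+ag^*C$ is nef, and its restriction to $T$
is torsion. Lemma~\ref{ruled}(2) and Lemma~\ref{base-change}(2) give
$\kappa(X,L+aC)\ge0$. By Proposition~\ref{effective}, $L+aC$ is semi-ample. It
is not numerically trivial, as $a>0$. Since $(L+aC)\cdot C=C^2=0$, the Hodge
index theorem gives $(L+aC)^2=0$. Thus $L+aC$ defines a fibration of $X$ for
which $C$ is vertical. By Zariski's lemma, $C$ is a rational multiple of a
fibre, so $C|_C$ is torsion. As $(L+aC)|_C$ is torsion, so is $L|_C$.
\end{proof}

By Step~\ref{s-torsion}, $M|_T$ is torsion. This contradicts (b).
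\end{proof}

Proposition~\ref{effective} and Theorem~\ref{non-vanishing} together give the
main result of this section.

\begin{thm}\label{regular}
If $\Delta$ is a $\Q$-boundary on $X$ and $K_X+\Delta$ is nef, then
$K_X+\Delta$ is semi-ample. \qed
\end{thm}

\section{Abundance theorem for log canonical surfaces}

We now deduce Theorem~\ref{main} from Theorem~\ref{regular}. A single lemma
handles both the real coefficients and the base $S$.

\subsection{Nef perturbation}\label{ss-perturb}

For $\delta\in\R^r$, let $V_\delta$ be the smallest affine subspace of $\R^r$
which contains $\delta$ and is defined over $\Q$. We say that a statement holds
\emph{for $t$ near $\delta$} if it holds for all $t$ in some neighbourhood of
$\delta$ \emph{in $V_\delta$}. For an affine function $\ell:\R^r\to\R$ with
rational coefficients, we have
\begin{equation}\label{e-near}
\ell(\delta)\ge0\quad\Longrightarrow\quad
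\ell(t)\ge0\ \text{ for $t$ near $\delta$}.
\end{equation}
Indeed, either $\ell(\delta)>0$, or $\ell$ vanishes on all of $V_\delta$.

\begin{lem}\label{perturb}
Let $X$ be as in Notation~\ref{standing}. Let $B_1,\dots,B_r$ be effective
$\Z$-divisors on $X$, and set $L_t:=K_X+\sum t_iB_i$ for $t\in\R^r$. Let
$\delta\in\R_{>0}^r$, and let $P$ be a nef $\Z$-divisor such that
$L_\delta\cdot C\ge0$ for every curve $C$ with $P\cdot C=0$. Then there is
$n\in\Z_{>0}$ such that $L_t+nP$ is nef for $t$ near $\delta$.
\end{lem}

\begin{proof}
Let $Q:=\prod_i[\delta_i/2,2\delta_i]$. In the notation of
Lemma~\ref{base-change}, we have $g^*L_t\equiv K_Y+D_t$, where
$D_t:=g^*\Theta+N+\sum t_ig^*B_i$. For $t\in Q$, the divisor $D_t$ is effective
and its support $\Sigma$ does not depend on $t$.

For a curve $T\subset Y$, set $\ell_T(t):=g^*L_t\cdot T$. This is an affine
function with integer coefficients. Let $\mathcal T$ be the set consisting of
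\begin{itemize}
\item the components of $\Sigma$, and
\item the curves $T\not\subset\Sigma$ with $K_Y\cdot T\ge-3$ such that
$\ell_T(t)<0$ for some $t\in Q$.
\end{itemize}
A curve of the second kind satisfies $g^*K_X\cdot T\ge K_Y\cdot T\ge-3$ and
$g^*B_i\cdot T\ge0$. The inequality $\ell_T(t)<0$ then gives $g^*K_X\cdot T<0$
and $g^*B_i\cdot T<6/\delta_i$. Hence only finitely many distinct functions
$\ell_T$ occur for $T\in\mathcal T$. Choose $n$ such that all of them are at
least $-n$ on $Q$.

Let $T\in\mathcal T$. If $g^*P\cdot T\ge1$, then $g^*(L_t+nP)\cdot T\ge0$ for
all $t\in Q$. If $g^*P\cdot T=0$, then $\ell_T(\delta)\ge0$ by assumption, and
\eqref{e-near} applies to $\ell_T$. By finiteness, for $t$ near $\delta$ the
divisor $g^*(L_t+nP)$ is non-negative on every member of $\mathcal T$.

Suppose that it is not nef for such a $t\in Q$. Then it is negative on some
extremal ray $R$ of $\overline{NE}(Y)$, and so $(K_Y+D_t)\cdot R<0$. If
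$K_Y\cdot R<0$, then $R$ is spanned by a member of $\mathcal T$, by
Theorem~\ref{smooth}(2). Otherwise $T\cdot R<0$ for a component $T$ of
$\Sigma$. Then $T$ spans $R$, because
$\overline{NE}(Y)=\R_{\ge0}[T]+\overline{NE}(Y)_{T\ge0}$. Either case is a
contradiction. Thus $g^*(L_t+nP)$ is nef, and so is $L_t+nP$.
\end{proof}

\subsection{Relative version with real coefficients}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu:X'\to X$ be the minimal resolution, and write
\[
\mu^*(K_X+\Delta)=K_{X'}+\sum_{i=1}^r\delta_iB_i,
\]
where the $B_i$ are distinct prime divisors and $\delta_i\ne0$. By
Theorem~\ref{birational}(1) and log canonicity, $0<\delta_i\le1$. Set
$L_t:=K_{X'}+\sum t_iB_i$.

\setcounter{step}{0}
\begin{step}\label{s-rational}
It is enough to show that $L_t$ is semi-ample over $S$ for rational $t$ near
$\delta$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-rational}]
Rational points are dense in $V_\delta$. So we can write
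$\mu^*(K_X+\Delta)=\sum_jc_jL_{t^{(j)}}$, where $c_j>0$ and the $\Q$-divisors
$L_{t^{(j)}}$ are semi-ample over $S$. Each $L_{t^{(j)}}$ has degree zero on the
$\mu$-exceptional curves, since all are non-negative there and the sum is zero.
The morphism over $S$ defined by a multiple of $L_{t^{(j)}}$ therefore
contracts the fibres of $\mu$, and so it factors through the normal surface
$X$. Hence $\mu_*L_{t^{(j)}}$ is $\Q$-Cartier and $f$-semi-ample, and
$K_X+\Delta=\sum_jc_j\mu_*L_{t^{(j)}}$.
\end{proof}

The assertion in Step~\ref{s-rational} can be checked over the members of a
finite affine cover of $S$. Embedding each of them as a closed subscheme of an
affine space, we may assume that $S=\mathbb A^d_k$. The assertion can also be
checked on the connected components of the base change of $X'$ to the separable
closure of $k$. These are regular surfaces, so we may assume that $k$ is
separably closed. After these reductions the $B_i$ need not be prime, but
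$\sum B_i$ is still reduced.

\begin{step}\label{s-compactify}
There is a regular projective surface $\overline X$ with a morphism
$h:\overline X\to\mathbb P^d_k$ whose restriction over $S$ is $X'\to S$, and
which has the following property. If $\overline B_i$ is the closure of $B_i$
and $\overline L_t:=K_{\overline X}+\sum t_i\overline B_i$, then
$\overline L_\delta$ is $h$-nef.
\end{step}

\begin{proof}[Proof of Step~\ref{s-compactify}]
Compactify $X'$ over $\mathbb P^d_k$ by Nagata's theorem, then normalise and
resolve. By Theorem~\ref{birational}(1)(2), this gives a regular projective
surface $\overline X\supset X'$ and a morphism $h$. Since $X'$ is proper over
$S$, we have $h^{-1}(S)=X'$. Choose $\overline X$ so that the number of curves
in $\overline X\setminus X'$ is minimal, and let $P$ be a divisor with
$\MO_{\overline X}(P)\simeq h^*\MO(1)$.

Suppose that a curve $C$ satisfies $P\cdot C=0$ and
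$\overline L_\delta\cdot C<0$. As $L_\delta$ is nef over $S$, the point $h(C)$
lies outside $S$. So $C$ is not a component of any $\overline B_i$, and
$K_{\overline X}\cdot C<0$. If $C^2<0$, then we could contract $C$ over
$\mathbb P^d_k$ by Theorem~\ref{birational}(3), contrary to minimality. Hence
$C^2\ge0$. Now $P\not\equiv0$ because $h$ is not constant, and $P^2=0$ by the
Hodge index theorem. Thus $P$ defines a fibration. By Zariski's lemma, $C$ is
numerically a positive multiple of any fibre, in particular of a fibre
contained in $X'$. This gives $\overline L_\delta\cdot C\ge0$, a contradiction.
\end{proof}

\begin{step}\label{s-final}
For rational $t$ near $\delta$, the divisor $L_t$ is semi-ample over $S$.
\end{step}

\begin{proof}[Proof of Step~\ref{s-final}]
Keep $P$ as above. By Step~\ref{s-compactify} and Lemma~\ref{perturb}, there is
$n>0$ such that $\overline L_t+nP$ is nef for $t$ near $\delta$. By
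\eqref{e-near}, we also have $0\le t_i\le1$ for $t$ near $\delta$. Fix a
rational $t$ with these properties.

Take an ample $\Z$-divisor $H$ on $\overline X$ and an integer $s>nP\cdot H$.
Every coefficient of a member of $|nP|$ is less than $s$. Since $|nP|$ is base
point free and $k$ is infinite, we can choose $P_1,\dots,P_s\in|nP|$ which share
no component with each other or with $\sum\overline B_i$. Then
\[
\overline\Delta:=\sum_it_i\overline B_i+\frac1s\sum_jP_j
\]
is a $\Q$-boundary, and $K_{\overline X}+\overline\Delta\sim_\Q\overline L_t+nP$
is nef. By Theorem~\ref{regular} it is semi-ample. As $P|_{X'}\sim0$, its
restriction to $X'$ is $\Q$-linearly equivalent to $L_t$.
\end{proof}

Theorem~\ref{main} follows from Steps~\ref{s-rational} and~\ref{s-final}.
\end{proof}

\end{document}
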